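\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\pt}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ym}{y_{\rm m}}
\newcommand{\qm}{q_{\rm m}}
\newcommand{\Mpl}{M_{\rm Pl}}

\begin{document}
\begin{frontmatter}

\title{Ghost-free positive tension branes and the gauge hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braneworld sum rules allow two flat branes of positive tension when 5D gravity is coupled to a condensate of four scalar fields, but the known model of this kind contains a tower of ghosts. We allow a general potential for the scalar gradients and separate the quadratic action exactly into tensor, vector and scalar parts. Under two sign assumptions, this gives a necessary and sufficient condition for the absence of ghosts and tachyons. There are two stable branches, and both keep 4D Poincar\'e invariance. On the first, the graviton is massive and the ghost tower is replaced by at most one healthy scalar. We prove that this branch cannot solve the hierarchy problem in linearized gravity, since Newton's law forces the fundamental scale above $6\times10^4$ TeV. The original model also fails, because its visible brane binds an overlooked light graviton. The second branch consists of essentially one potential. It gives two positive tensions, an exactly massless graviton, Kaluza-Klein gravitons at the TeV scale, and no scalar or vector modes. It generates the gauge hierarchy and yields the standard Friedmann equation.
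\end{abstract}

\begin{keyword}
Extra dimensions \sep Randall-Sundrum model \sep Massive gravity \sep Braneworld sum rules
\end{keyword}

\end{frontmatter}

\section{Introduction}

A warped extra dimension can explain why the electroweak scale lies so far below the Planck scale. In the Randall-Sundrum (RS1) model \cite{RS}, the price is a visible brane of negative tension, on which the Friedmann equation has the wrong sign unless the extra dimension is stabilized \cite{Csaki,Cline}. The braneworld sum rules show that, in 5D general relativity with flat branes, a negative tension is unavoidable if the bulk obeys the null energy condition \cite{GKL}.

Several ways around this are known. One can add a sixth dimension \cite{LMW}, invoke Casimir energy \cite{HKP}, or accept anti-de Sitter branes \cite{KR,KMP}. Kanti, Olive and Pospelov found that two flat branes of positive tension, a large hierarchy and a conventional cosmology can coexist if the bulk has an additional stress along the extra dimension \cite{KOP1,KOP2}. They attributed this stress to a stabilization mechanism, such as a stiff potential for the gradient of a bulk scalar \cite{KKOP}. A canonical scalar cannot produce the required minimum of the warp factor, while a ghost scalar can \cite{Pospelov,NP}. The difficulty is therefore to find an action that supports such a geometry and has a healthy spectrum.

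Yang, Gu and Zhong \cite{YGZ}, building on Ref.~\cite{Yang22}, evaded the sum rules with four canonical scalars condensed along the brane directions. They obtained two positive tensions and argued that the hierarchy problem is solved. However, their whole scalar tower is ghost-like. They suggested curing it by breaking 4D Lorentz invariance, at the cost of the flat branes.

In this work we show that neither has to be given up. We classify the stable potentials for the four scalars, and remove the ghosts from the background of Ref.~\cite{YGZ}. We then prove that a stable model with a massive graviton cannot produce the hierarchy in the linear theory. This leaves a single potential, which does produce it. Its background is that of Refs.~\cite{KOP1,KOP2}, for which we thus obtain a covariant action with a complete, ghost-free linear spectrum.

Several ingredients come from earlier work. General potentials for such scalars describe self-gravitating solids \cite{ENW,BCP}. Our examples are de Rham-Gabadadze-Tolley (dRGT) potentials \cite{dRGT} with a degenerate reference metric, as used in holography \cite{Vegh}. Warped models with a 5D-covariant Fierz-Pauli or dRGT mass term were studied in Refs.~\cite{GPP,Gabadadze}. Our final model is related to mimetic thick branes, whose scalar perturbation is known not to propagate \cite{Mimetic}, and to gravity with a projectable lapse along an extra circle \cite{KMPa}.

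Section~\ref{Rules} gives the sum rule for a general potential, and Sect.~\ref{Model} constructs two explicit models. The stability criterion is derived in Sect.~\ref{Spectra}, and gravity on the visible brane is analyzed in Sect.~\ref{Pheno}. Section~\ref{Conc} summarizes the results and their limits. The signature is mostly plus. Indices $M,N$ are five-dimensional, $\mu,\nu$ are four-dimensional, and the internal indices $a,b$ are contracted with $\eta_{ab}$.

\section{Braneworld sum rules}\label{Rules}

On the orbifold $S^1/Z_2$ we take the action
\begin{equation}
S=M_*^3\int d^5x\sqrt{-g}\left[\frac R2-U(X)\right]-\sum_{i={\rm I,II}}\int d^4x\sqrt{-g_i}\,V_i ,
\qquad X^a{}_b=g^{MN}\pt_M\phi^a\pt_N\phi_b .
\label{action}
\end{equation}
Here $U$ is any smooth function invariant under internal Lorentz transformations, and it includes the cosmological constant. The four scalars $\phi^a$ are $Z_2$ even and are not fixed on the branes, which lie at $y=0$ and $y=y_\pi$. The model of Ref.~\cite{YGZ} is $U=\Lambda+\frac12m^2\tr X$.

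The background is
\begin{equation}
ds^2=a^2(y)\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad \phi^a=\delta^a_\mu x^\mu .
\end{equation}
All integrals over $y$ run over $[0,y_\pi]$ unless stated otherwise. The visible brane is at $y_\pi$. We rescale $x^\mu$ and $\phi^a$, absorbing the factor into $U$, so that $a(y_\pi)=1$. Then $M_*$ sets the natural size of the Higgs expectation value, and solving the hierarchy problem means obtaining the observed Newton constant with $M_*\sim$ TeV.

Write $H=a'/a$ and $\bar U(a)=U(a^{-2}\mathbf 1)$. The field equations and junction conditions are
\begin{gather}
6H^2=-\bar U,\qquad a^4H'=q\equiv-\frac{a^5}{12}\frac{d\bar U}{da},\label{bg}\\
V_{\rm I}=-6M_*^3H(0),\qquad V_{\rm II}=6M_*^3H(y_\pi).\label{junction}
\end{gather}
Integrating $H'$ gives the sum rule
\begin{equation}
V_{\rm I}+V_{\rm II}=6M_*^3\int\frac{q}{a^4}\,dy .
\label{sumrule}
\end{equation}
Two positive tensions therefore require $q$ to be positive on average.

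The perturbations depend on one further property of $U$, its response to shear. For a traceless matrix $\tau$ with $\tau_{ab}$ symmetric, define $f(a)$ and $s(a)$ by
\begin{equation}
a^4U(a^{-2}e^{-\tau})=a^4\bar U+\frac f8\tr\tau^2+O(\tau^3),\qquad s\equiv a\frac{dq}{da}-f .
\label{fs}
\end{equation}
Along the background, $q'=(f+s)H$. We will see that $f$ multiplies a Fierz-Pauli mass term and $s$ measures the departure from that form. For the model of Ref.~\cite{YGZ},
\begin{equation}
q=\tfrac13m^2a^2,\qquad f=2m^2a^2,\qquad s=-\tfrac43m^2a^2 .
\label{YGZfs}
\end{equation}

Throughout the paper we assume
\begin{equation}
q>0,\qquad f\ge0\qquad\text{on }[0,y_\pi].
\label{signs}
\end{equation}
These signs give the vector modes a positive mass term and a non-negative kinetic term. Since $H'>0$, both tensions are positive exactly when $a$ has an interior minimum, which we place at $y=\ym$.

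\section{Model building and hierarchy resolution}\label{Model}

Consider the dRGT potentials
\begin{equation}
U=-6k^2+\sum_{j=1}^4\beta_j\,e_j(\sqrt X),\qquad\beta_j\ge0,
\label{dRGT}
\end{equation}
where $e_j$ are the elementary symmetric polynomials. From
$e_j(e^{-\tau/2})=\binom4j+\frac18\binom2{j-1}\tr\tau^2+O(\tau^3)$ one finds
\begin{equation}
q=\tfrac13\beta_1a^3+\beta_2a^2+\beta_3a+\tfrac13\beta_4,\qquad
f=\beta_1a^3+2\beta_2a^2+\beta_3a,\qquad s=0 .
\label{dRGTfs}
\end{equation}
Two members of this family are of particular interest.

In \emph{model A}, only $\beta_2=m^2/3$ is nonzero. Then $\bar U=-6k^2+2m^2/a^2$, and
\begin{equation}
a=\frac{m}{\sqrt3\,k}\cosh k(y-\ym).
\label{warpA}
\end{equation}
This is the background of Ref.~\cite{YGZ}, with the same tensions.

In \emph{model B}, only $\beta_4$ is nonzero, so that
\begin{equation}
U=-6k^2+\beta_4\sqrt{\det X}.
\label{UB}
\end{equation}
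With $\theta_{\rm I}=2k\ym$ and $\theta_{\rm II}=2k(y_\pi-\ym)$, the solution is
\begin{equation}
a^2=\frac{\cosh2k(y-\ym)}{\cosh\theta_{\rm II}},\qquad V_i=6kM_*^3\tanh\theta_i ,
\label{warpB}
\end{equation}
and the convention $a(y_\pi)=1$ gives $\beta_4=6k^2/\cosh^2\theta_{\rm II}$. This is the geometry of Refs.~\cite{KOP1,KOP2}. We show below that model B has a massless graviton, with
\begin{equation}
\Mpl^2=2M_*^3\int a^2dy=\frac{M_*^3}{k}\,\frac{\sinh\theta_{\rm I}+\sinh\theta_{\rm II}}{\cosh\theta_{\rm II}} .
\label{Planck}
\end{equation}
For example, $M_*=k=1$ TeV and $\theta_{\rm II}=1$ give $\Mpl=2.4\times10^{15}$ TeV at $ky_\pi\simeq36.5$. Both tensions are then of order $6kM_*^3$.

Model B has a simple geometric meaning. In coordinates with $\phi^a=x^a$ one has $\sqrt{-g}\sqrt{\det X}=\sqrt{g_{yy}}$. The $\beta_4$ term is therefore the length of the curve $\phi^a=$ const, integrated over $\phi^a$. Varying the scalars makes these curves geodesics that meet both branes orthogonally. By the first variation formula for arc length, they all have the same length. The interbrane distance $y_\pi$ is thus a constant of integration, even in the nonlinear theory. At given $y_\pi$, flatness requires one relation between the tensions, which is the usual tuning of the 4D cosmological constant.

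The only stress of these curves is along $y$, so the cosmological solutions of Ref.~\cite{KOP2} apply. We recall the argument in a short form. The metric $ds^2=-(\dot b/c)^2dt^2+b^2d\vec x^{\,2}+dy^2$, with $b=b(t,y)$ and $c=c(t)$, solves the $ty$ equation. The $tt$ equation is $(b^2)''=4k^2b^2+2c^2$, and the $yy$ equation only fixes $\phi^0(t)$. With an energy density $\rho$ on the visible brane, $b'/b$ equals $H(0)$ at $y=0$ and $H(y_\pi)+\rho/6M_*^3$ at $y=y_\pi$. Multiply the $tt$ equation by $a^2$, use $(a^2)''=4k^2a^2$, and integrate over $y$. The Hubble rate $c/b$ on the visible brane then obeys
\begin{equation}
\left.\frac{c^2}{b^2}\right|_{y_\pi}=\frac{\rho}{3\Mpl^2},
\label{Friedmann}
\end{equation}
for as long as the bulk metric is regular.

\section{Mass spectra of KK states}\label{Spectra}

We return to a general $U$, keep the unitary gauge $\phi^a=x^a$, and write
\begin{equation}
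ds^2=(1+\alpha)^2dy^2+a^2\hat g_{\mu\nu}(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy),\qquad \hat g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}.
\end{equation}
Then $X^{\mu\nu}=a^{-2}\hat g^{\mu\nu}+N^\mu N^\nu/(1+\alpha)^2$. We use the notation
\[
\langle A,B\rangle=A_{\mu\nu}B^{\mu\nu}-A^\mu{}_\mu B^\nu{}_\nu,\qquad D_{\mu\nu}=\pt_\mu\pt_\nu-\eta_{\mu\nu}\Box,\qquad h=h^\mu{}_\mu .
\]
Including the Gibbons-Hawking terms, the bulk action is $2M_*^3\int d^4x\,dy\,\mathcal L$, with
\begin{equation}
\mathcal L=a^4\sqrt{-\hat g}\left[(1+\alpha)\left(\frac{\hat R}{2a^2}-U\right)+\frac{6H^2+3H\tr\kappa-\frac12\langle\kappa,\kappa\rangle}{1+\alpha}\right].
\end{equation}
Here $\kappa=\frac12\hat g^{-1}(\pt_y-\pounds_N)\hat g$, and $\pounds_N$ is the Lie derivative along $N^\mu$.

The term $3a^4H\sqrt{-\hat g}\tr\kappa$ can be integrated by parts in $y$. Its boundary value cancels the brane tensions by Eq.~\eqref{junction}. Using $\bar U=-6H^2$, the non-derivative terms at $\alpha=N^\mu=0$ become
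\[
P(h)=-a^4\sqrt{-\hat g}\,\big(3H'+U-\bar U\big).
\]
The linear term of $P$ vanishes by Eq.~\eqref{bg}, and its quadratic term contains only two Lorentz invariants. A pure shear gives $-\frac18f\tr\tau^2$, and a dilation $\hat g=e^{2\omega}\eta$ gives $6a(dq/da)\,\omega^2$. These two values fix the quadratic term. The remaining potential terms follow from $\pt U/\pt X=(3q/2a^2)\mathbf 1$. Altogether,
\begin{align}
\mathcal L^{(2)}={}&a^2\left[\mathcal L_E(h)+\tfrac12\alpha D^{\mu\nu}h_{\mu\nu}\right]-\tfrac18a^4\langle Q,Q\rangle-\tfrac18f\langle h,h\rangle\nonumber\\
&+\tfrac32q\alpha h-\tfrac32qa^2N_\mu N^\mu+\tfrac3{32}s\,h^2 ,\label{quad}\\
Q_{\mu\nu}={}&h'_{\mu\nu}-2\pt_{(\mu}N_{\nu)}-2H\alpha\,\eta_{\mu\nu},\nonumber
\end{align}
where $\mathcal L_E$ is the quadratic part of $\frac12\sqrt{-\hat g}\hat R$. The natural boundary condition is $Q_{\mu\nu}=0$ on both branes.

It is convenient to replace the last term of Eq.~\eqref{quad} by $\frac32s\chi h-6s\chi^2$, where $\chi$ is an auxiliary field. The remaining gauge symmetry is
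\begin{equation}
\delta h_{\mu\nu}=2H\xi\eta_{\mu\nu},\quad\delta\alpha=\xi',\quad\delta N_\mu=a^{-2}\pt_\mu\xi,\quad\delta\chi=H\xi ,
\label{gauge}
\end{equation}
with $\xi=0$ on the branes. We now separate the action by field redefinitions that are local in $x^\mu$. In particular, we never invert $\Box$, so no mode is lost at a special mass.

First we remove the mixing of $\alpha$ and $\chi$ with the other fields. For arbitrary $\alpha$ and $\chi$, we seek a solution of the $h_{\mu\nu}$ and $N_\mu$ equations of the form
\begin{equation}
h^{\rm S}_{\mu\nu}=2\psi\eta_{\mu\nu}+2\pt_\mu\pt_\nu E,\qquad N^{\rm S}_\mu=\pt_\mu B .
\label{shift}
\end{equation}
The $h_{\mu\nu}$ equation splits into multiples of $\eta_{\mu\nu}$ and $D_{\mu\nu}$. Together with the $N_\mu$ equation, it is satisfied if
\begin{align}
\left[a^4(\psi'-H\alpha)\right]'-f\psi&=q\alpha+s\chi,\label{eqpsi}\\
\left[a^4(E'-B)\right]'-fE&=-a^2(2\psi+\alpha),\label{eqE}\\
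qB&=a^2(\psi'-H\alpha),\label{eqB}
\end{align}
with $\psi'-H\alpha=E'-B=0$ on the branes. These are ordinary differential equations in $y$. If $f\not\equiv0$, the Neumann operator $-\pt_ya^4\pt_y+f$ is positive, and they have a unique solution.

If $f\equiv0$, Eq.~\eqref{eqpsi} is solvable only when $\Delta\equiv\int(q\alpha+s\chi)dy$ vanishes. This condition is a constraint of the theory. To see it, write $h_{\mu\nu}\to h_{\mu\nu}+2\pt_{(\mu}\zeta_{\nu)}(x)$, which restores 4D linearized diffeomorphisms. The field $\zeta_\mu$ appears only through $3\Delta\,\pt^\mu\zeta_\mu$. It is a Lagrange multiplier imposing $\pt_\mu\Delta=0$, as in unimodular gravity, so $\Delta=0$ for perturbations that decay at spatial infinity. The additive constant in $\psi$ is then fixed by the solvability of Eq.~\eqref{eqE},
\begin{equation}
\int a^2(2\psi+\alpha)\,dy=0\qquad(f\equiv0).
\label{solv}
\end{equation}
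The additive constant in $E$ is a 4D diffeomorphism.

In either case $B$ vanishes on the branes, and it transforms as $\delta B=\xi/a^2$. We can therefore fix the symmetry \eqref{gauge} completely by setting $B=0$. Equations \eqref{eqpsi} and \eqref{eqB} become
\begin{equation}
\psi'=H\alpha,\qquad f\psi+q\alpha+s\chi=0 .
\label{constraints}
\end{equation}
Now put $h_{\mu\nu}=h^{\rm S}_{\mu\nu}+\tilde h_{\mu\nu}$. Since \eqref{shift} solves the $h_{\mu\nu}$ and $N_\mu$ equations, there are no cross terms. The action is the sum of its value on \eqref{shift} and the action of $(\tilde h_{\mu\nu},N_\mu)$ at $\alpha=\chi=0$.

Next we separate $\tilde h_{\mu\nu}$ from $N_\mu$. Write $\tilde h_{\mu\nu}=t_{\mu\nu}+2\pt_{(\mu}C_{\nu)}$ and $W_\mu=N_\mu-C'_\mu$. The terms that mix $t_{\mu\nu}$ with the vectors are $\frac12a^4\langle t',\pt W\rangle-\frac12f\langle t,\pt C\rangle$. They integrate to zero if
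\begin{equation}
(a^4W_\mu)'+fC_\mu=0,\qquad W_\mu=0\ \text{on the branes}.
\label{eqC}
\end{equation}
For $f\not\equiv0$ this determines $C_\mu$ uniquely in terms of $N_\mu$. For $f\equiv0$ we take $C_\mu=\int_0^yN_\mu dy$, so that $W_\mu=0$.

The action has now split into three independent parts,
\begin{align}
\mathcal L_{\rm T}&=a^2\mathcal L_E(t)-\tfrac18a^4\langle t',t'\rangle-\tfrac18f\langle t,t\rangle,\label{LT}\\
\mathcal L_{\rm V}&=-\tfrac18\left[a^4F(W)^2+fF(C)^2\right]-\tfrac32qa^2N_\mu N^\mu,\label{LV}\\
\mathcal L_{\rm S}&=3a^2\pt_\mu\psi\,\pt^\mu(\psi+\alpha)-6f\psi^2-6s\chi^2,\label{LS}
\end{align}
where $F(\cdot)$ is the Maxwell field strength. In Eq.~\eqref{LS} we used that $\langle\pt\pt E,\pt\pt E\rangle$ and $\langle\pt\pt E',\pt\pt E'\rangle$ are total derivatives. The remaining $E$ dependence is $3(f\psi+q\alpha+s\chi)\Box E$, which vanishes by Eq.~\eqref{constraints}.

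The tensor part is a tower of Fierz-Pauli fields with positive kinetic terms. Their profiles and masses obey
\begin{equation}
-(a^4u_n')'+fu_n=M_n^2a^2u_n,\qquad u_n'(0)=u_n'(y_\pi)=0,\qquad\int a^2u_n^2\,dy=1 .
\label{SL}
\end{equation}
Hence $M_n^2\ge0$, and $M_0=0$ exactly when $f\equiv0$. In the vector part the kinetic form is non-negative and the mass form is positive. It describes healthy Proca fields, together with auxiliary fields if the kinetic form has a kernel. For $f\equiv0$ all the vectors are auxiliary. Stability is therefore decided by the scalars, and there are three cases.

Suppose first that $s\not\equiv0$. Since $H$ has at most one zero, there is an open interval on which $s\neq0$ and $H\neq0$. Any smooth $\psi$ supported in this interval satisfies Eq.~\eqref{constraints}, with $\alpha=\psi'/H$ and a suitable $\chi$. An integration by parts turns the kinetic term into
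\begin{equation}
3\int a^2\pt_\mu\psi\,\pt^\mu\!\left(\psi+\frac{\psi'}H\right)dy=+\frac32\int\frac{a^2H'}{H^2}\,\pt_\mu\psi\,\pt^\mu\psi\,dy .
\end{equation}
This has the wrong sign on an infinite-dimensional space, even after the single condition \eqref{solv} is imposed. There are infinitely many ghosts. By Eq.~\eqref{YGZfs}, this is the case of Ref.~\cite{YGZ}.

Suppose next that $s\equiv0$ and $f\not\equiv0$. Then $q'=fH$, and Eq.~\eqref{constraints} gives $(q\psi)'=0$. The general solution is $\psi=\varphi(x)/q$ and $\alpha=-f\varphi/q^2$, which is regular at $H=0$. Only one 4D scalar remains:
\begin{equation}
\int\mathcal L_{\rm S}\,dy=-3Z\,\pt_\mu\varphi\,\pt^\mu\varphi-6I\varphi^2,\qquad
Z=\int\frac{a^2(f-q)}{q^3}dy,\qquad I=\int\frac f{q^2}dy>0 .
\label{radion}
\end{equation}
For $Z>0$ it is healthy, with mass squared $2I/Z$. For $Z=0$ it is auxiliary, and for $Z<0$ it is a ghost.

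Finally, suppose that $s\equiv f\equiv0$. Equations \eqref{constraints} and \eqref{solv} give $\alpha=\psi=0$, so there is no scalar at all. In this case $q$ is constant, and Eq.~\eqref{fs} shows that $U$ has the form \eqref{UB} up to terms of order $\tau^3$, which do not enter the linear theory.

We have thus proved the following criterion.
\begin{quote}\it
Under the assumptions \eqref{signs}, the linear spectrum is free of ghosts and tachyons if and only if $s\equiv0$ and one of the following holds:

(A) $f\not\equiv0$ and $Z\ge0$. All gravitons are massive, and there is at most one scalar.

(B) $f\equiv0$. The spectrum consists of one massless graviton and massive Kaluza-Klein (KK) gravitons, and nothing else.
\end{quote}

For the family \eqref{dRGT}, $f-q=\frac23\beta_1a^3+\beta_2a^2-\frac13\beta_4$. Every member with $\beta_4=0$ and $q>0$ is therefore stable, wherever the branes are placed.

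The spectrum of model A can be given explicitly. Let $\mathcal M_n^2$, with $\mathcal M_0=0$, be the eigenvalues of Eq.~\eqref{SL} with $f$ omitted. Since $f=\frac23m^2a^2$, the profiles $u_n$ are the same with or without $f$. For $N_\mu=u_n'A_\mu(x)$, Eq.~\eqref{eqC} is solved by $C_\mu=(\mathcal M_n^2/M_n^2)u_nA_\mu$. Moreover $f=2q$ gives $I/Z=2m^2/3$. Substituting in Eqs.~\eqref{LV} and \eqref{radion}, the squared masses are
\begin{equation}
\begin{aligned}
\text{tensors:}&\quad M_n^2=\tfrac23m^2+\mathcal M_n^2\quad(n\ge0),\\
\text{vectors:}&\quad3M_n^2\quad(n\ge1),\\
\text{scalar:}&\quad\tfrac43m^2 .
\end{aligned}
\end{equation}
The background of Ref.~\cite{YGZ} is retained, and its ghost tower is replaced by one healthy scalar.

\section{Phenomenology on the brane}\label{Pheno}

From now on both tensions are positive. Subscripts $\pi$ and m denote values at $y_\pi$ and $\ym$. A conserved source on the visible brane couples as $\frac12T^{\mu\nu}t_{\mu\nu}+\psi T^\mu{}_\mu$. Graviton exchange at spacelike momentum $p$ is governed by
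\begin{equation}
G(p)=\sum_n\frac{u_n(y_\pi)^2}{p^2+M_n^2}.
\end{equation}
Expanding a function $v$ in the $u_n$ and applying the Cauchy-Schwarz inequality gives
\begin{equation}
\frac1{G(p)}=\min_{v(y_\pi)=1}\int\left[a^4v'^2+(f+p^2a^2)v^2\right]dy .
\label{var}
\end{equation}

We first apply this to the original model \eqref{YGZfs}, in which $(a^4H')'=\frac23m^2a^2H$. Take $v=H/H_\pi$ for $y\ge\ym$ and $v=0$ otherwise. Integrating by parts and using $\int_{\ym}^{y_\pi}a^2H^2dy\le H_\pi/2$, we obtain
\begin{equation}
\frac1{G(p)}\le\frac{q_\pi}{H_\pi}+\frac{p^2+\frac43m^2}{H_\pi^2}\int_{\ym}^{y_\pi}a^2H^2dy\le\frac{p^2+2m^2}{2H_\pi}.
\label{second}
\end{equation}
The ground state alone contributes $[(p^2+2m^2)\int a^2dy]^{-1}$ to $G$. At every momentum, the full exchange is therefore larger by a factor of at least $2H_\pi\int a^2dy$. For the parameters of Ref.~\cite{YGZ} this factor is about $10^{32}$. Scalars cannot cancel the excess in the deflection of light, because they couple only to the trace.

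The visible brane is a local maximum of the warp factor, and it binds a light graviton of its own, as in the anti-de Sitter model of Ref.~\cite{KMP}. This state is missing from the potential computed in Ref.~\cite{YGZ}, so the hierarchy is not generated there.

We now show that no potential on branch (A) does the job. Let $-m_1m_2K(p)$ be the Fourier transform of the potential energy of two static masses. Newton's law corresponds to $K=1/(2\Mpl^2p^2)$. Each massive Fierz-Pauli field contributes with the tensor factor $2/3$, so Eqs.~\eqref{LT} and \eqref{radion} give
\begin{equation}
2M_*^3K(p)=\frac23G(p)+\frac{1}{6q_\pi^2(Zp^2+2I)} .
\label{kernel}
\end{equation}

At zero momentum the tensor equation can be solved exactly. Using $q'=fH$, the function
\begin{equation}
u(y)=\frac1q+H\int_0^y\frac f{q^2}dy
\end{equation}
satisfies $a^4u'=q\int_0^yfq^{-2}dy$ and $(a^4u')'=fu$. It is positive and non-decreasing, and $u'(0)=0$. Hence
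\begin{equation}
G(0)=\frac{u(y_\pi)}{u'(y_\pi)}=\frac{H_\pi}{q_\pi}+\frac1{q_\pi^2I}.
\label{G0}
\end{equation}
In Eq.~\eqref{var}, take $v=wu/u(y_\pi)$, where $w(y_\pi)=1$. An integration by parts and $u\le u(y_\pi)$ give
\begin{equation}
\frac1{G(p)}\le\frac1{G(0)}+J,\qquad J=\int\left(a^4w'^2+p^2a^2w^2\right)dy .
\label{cutoff}
\end{equation}
We choose $w$ in two different ways, according to the amount of warping.

If $a(0)^2\le2$, then $a^2\le2$ everywhere, because $\ln a$ is convex. The choice $w=e^{-p(y_\pi-y)/\sqrt2}$ gives $J\le2\sqrt2\,p$.

If $a(0)^2>2$, introduce the coordinate $\sigma(y)=\int_0^ya^{-4}dy$. We claim that $a^4\sigma\le\sigma_\pi$. This is obvious where $a\le1$. A point with $a>1$ lies in $[0,\ym)$, where $|H|$ is decreasing. Writing $dy=-da/(a|H|)$ and using $a_{\rm m}\le1$, we find at such a point
\[
\sigma\le\frac1{4|H|a^4},\qquad\sigma_\pi-\sigma\ge\frac{1-a^{-4}}{4|H|}.
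\]
Together these prove the claim. Now set $\ell=\min(\sigma_\pi,1/p)$ and $w=\max\{0,1-(\sigma_\pi-\sigma)/\ell\}$. Then $w\le\sigma/\sigma_\pi\le a^{-4}$, so $a^6w^2\le w^{1/2}$ and
\begin{equation}
J=\int\left[\Big(\frac{dw}{d\sigma}\Big)^2+p^2a^6w^2\right]d\sigma\le\frac1\ell+\frac23p^2\ell\le\frac1{\sigma_\pi}+\frac53p .
\label{Jbound}
\end{equation}

It remains to bound $\sigma_\pi$ from below, and this is where the absence of ghosts enters. Both $q$ and $|H|$ grow away from $\ym$. Integrating $H'=q/a^4$ and $(1/q)'=-fH/q^2$ from $\ym$ therefore gives
\begin{equation}
|H|\le q\sigma_\pi,\qquad\frac1{\qm}-\frac1q\le|H|I .
\label{Hq}
\end{equation}
With $\hat q=q/\qm$ and $\lambda=\qm^2I\sigma_\pi$, these imply $\hat q-1\le\lambda\hat q^2$.

Suppose that $\lambda\le1/8$. The value $\hat q=5/4$ is then excluded, so $\hat q<5/4$ everywhere by continuity. The condition $Z\ge0$ now gives
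\[
\frac{a(0)^2I}{\qm}\ge\int\frac{a^2f}{q^3}dy\ge\int\frac{a^2}{q^2}dy
\ge\frac{16}{25\qm^2}\,\frac{a(0)^2-a_{\rm m}^2}{2|H(0)|}
\ge\frac{16}{125}\,\frac{a(0)^2}{\qm^3\sigma_\pi}.
\]
The last step uses $a_{\rm m}^2\le a(0)^2/2$ and $|H(0)|\le\frac54\qm\sigma_\pi$. Thus $\lambda\ge16/125>1/8$, a contradiction. Hence $\lambda>1/8$, and Eqs.~\eqref{G0} and \eqref{Hq} yield $G(0)\le9\sigma_\pi$.

Combining this with Eqs.~\eqref{cutoff} and \eqref{Jbound}, we have in both cases
\[
\frac1{G(p)}\le\frac{10}{G(0)}+3p .
\]
Equations \eqref{kernel} and \eqref{G0} also give $3M_*^3K(p)\ge G(p)$ and $8M_*^3K(0)\le3G(0)$. We arrive at the following bound.
\begin{quote}\it
For every model on branch (A) with two positive tensions, and for every $p>0$,
\begin{equation}
\frac1{K(p)}\le\frac{12}{K(0)}+9M_*^3\,p .
\label{nogo}
\end{equation}
\end{quote}
No assumption was made about which brane has the larger warp factor, so the bound holds on either brane.

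Suppose that $K$ agrees with Newton's law to within a factor of two at the momenta $p$ and $p/10$. Since $K$ is decreasing, $1/K(0)\le0.04\,\Mpl^2p^2$, while $1/K(p)\ge\Mpl^2p^2$. Equation \eqref{nogo} then gives
\begin{equation}
M_*^3\ge\frac{\Mpl^2\,p}{18}.
\end{equation}
Warping thus does no better than one flat extra dimension of size $1/p$. The inverse-square law has been tested to below $0.1$ mm \cite{Lee}, so we may take $p=10^{-3}$ eV. This requires $M_*>6\times10^4$ TeV.

Only branch (B) remains. Its zero mode is constant and has the massless tensor factor $1/2$, which gives the Planck mass \eqref{Planck}. There is no scalar force, and the potential energy is
\begin{equation}
\Phi(r)=-\frac{m_1m_2}{8\pi\Mpl^2\,r}\left[1+\frac43\sum_{n\ge1}\frac{u_n(y_\pi)^2}{u_0^2}\,e^{-M_nr}\right].
\label{potential}
\end{equation}
We must check that no second light graviton appears here. Let $v$ be any function with $\int a^2v\,dy=0$. The Cauchy-Schwarz inequality gives
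\[
\int a^2v^2dy\le\int a^2[v-v(0)]^2dy\le\int a^2\sigma\,dy\int a^4v'^2dy .
\]
Since $v$ has a zero, it also gives $v(y_\pi)^2\le\sigma_\pi\int a^4v'^2dy$. For the warp factor \eqref{warpB},
\[
\sigma\le\frac{\cosh^2\theta_{\rm II}}{2k}\,[1+\tanh2k(y-\ym)],\qquad
\int a^2\sigma\,dy\le\frac{e^{\theta_{\rm II}}\cosh\theta_{\rm II}}{4k^2}.
\]
Applying the variational principle on the complement of the zero mode, we conclude that
\begin{equation}
M_1^2\ge\bar M^2\equiv\frac{8k^2}{1+e^{2\theta_{\rm II}}},\qquad
\sum_{n\ge1}\frac{u_n(y_\pi)^2}{M_n^2}\le\frac{\cosh^2\theta_{\rm II}}k .
\label{gap}
\end{equation}
Both bounds are independent of $\theta_{\rm I}$, and hence of the size of the hierarchy.

For $r\ge2/\bar M$ we have $M_n^2e^{-M_nr}\le\bar M^2e^{-\bar Mr}$. The relative correction in Eq.~\eqref{potential} is then at most
\begin{equation}
\frac83\,\frac{k\Mpl^2}{M_*^3}\,e^{-\bar Mr}.
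\end{equation}
In the example of Sect.~\ref{Model}, the first KK graviton is heavier than $0.97$ TeV, and the correction is below $10^{-10}$ for $r>3\times10^{-17}$ m. By the second bound in Eq.~\eqref{gap}, low-energy KK exchange is suppressed by at least $kM_*^3/\cosh^2\theta_{\rm II}$, as in RS1. Model B therefore produces the hierarchy with two positive tensions and no ghost.

\section{Conclusions and discussions}\label{Conc}

We have determined, under the assumptions \eqref{signs}, which potentials of four condensed scalars support flat branes with a stable linear spectrum. The ghosts of Ref.~\cite{YGZ} come from the non-Fierz-Pauli coefficient $s$. They can be removed without changing the background or breaking 4D Lorentz invariance.

Stability and the gauge hierarchy together are much more restrictive. With two positive tensions and a massive graviton, the bound \eqref{nogo} excludes a TeV fundamental scale. The only remaining potential is $U=\Lambda+\beta_4\sqrt{\det X}$, up to terms cubic in the shear. It has a massless graviton, a TeV gap, no radion, and the Friedmann equation \eqref{Friedmann}.

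Our stability results concern linear perturbations. We have not proved nonlinear stability or computed the strong coupling scale, which may be lowered by the absence of the radion \cite{dRMT}. The bound \eqref{nogo} is also a statement about the linear theory, and it does not include Vainshtein screening. Backgrounds that violate \eqref{signs} have not been classified.

The bulk violates the null energy condition, as the sum rule requires. Propagation along $y$ is not confined to the 5D light cone, although every KK field has a standard 4D dispersion relation. In model B, the condition $f=0$ is protected by the symmetry under volume-preserving maps of the $\phi^a$. We know of no symmetry that protects $s=0$, and the interbrane distance is a constant of integration that the dynamics does not select. Whether a microscopic theory can account for these two features is an open question.

\end{document}
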